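\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Zhat}{{\widehat{\Z}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\sep}{{\mathrm{sep}}}
\newcommand{\dv}{{\mathrm{div}}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
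\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ver}{Ver}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Adelic Mordell-Lang from Classical Mordell-Lang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a global function field $k$ of characteristic $p$, geometrically without isotrivial factors, and let $X \subset A$ be a closed subvariety. Creutz has shown that the adelic closure of $A(k)$ meets $X$ exactly in the closure of $X(k)$, and has determined when $X(k)$ is dense in the Brauer set. We give a short proof of these theorems. It uses the Mordell-Lang theorem only in its ordinary form, for finitely generated groups, and it needs no separate treatment of the $p$-part of the Selmer group.
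\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a global function field of characteristic $p$ and let $A/k$ be an abelian variety. The finitely generated group $A(k)$ embeds in the profinite group $A(\A_k)$ of adelic points. Its closure, the Brauer set and the profinite Selmer group satisfy
\[
 \overline{A(k)} \subset A(\A_k)^{\Br} \subset \Sel(A)\,,
\]
and the three coincide if the maximal divisible subgroup $\Sha(A)_\dv$ of the Tate-Shafarevich group vanishes \cite[Section 4]{PV}.

For a closed subvariety $X \subset A$, the Brauer set of $X$ is therefore tied to the intersection $X(\A_k) \cap \overline{A(k)}$. Following questions of Scharaschkin, Skorobogatov and Stoll over number fields (see \cite{Stoll}), Poonen and Voloch conjectured that this intersection is the closure of $X(k)$ \cite[Conjecture C]{PV}. Creutz \cite{Creutz} proved the conjecture when $A_\kbar$ has no nonzero isotrivial quotient, that is, no nonzero quotient defined over $\overline{\F}_p$. The purpose of this paper is to give a simpler proof of his theorem and of his results on the Brauer set of $X$.

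\subsection{Statement of the main results}

The following three results are Theorems 1.1--1.3 of \cite{Creutz}. In all theorems of this introduction, $A$ is an abelian variety over a global function field $k$, and \emph{$A_\kbar$ is assumed to have no nonzero isotrivial quotient}.

\begin{Theorem}\label{thm:1}
Every closed subvariety $X \subset A$ satisfies $\overline{X(k)} = X(\A_k) \cap \overline{A(k)}$.
\end{Theorem}

\begin{Theorem}\label{thm:2}
Each of the following conditions implies the other two.
\begin{enumerate}
 \item $\Sha(A)_\dv = 0$.
 \item $A(k)$ is dense in $A(\A_k)^{\Br}$.
 \item $X(k)$ is dense in $X(\A_k)^{\Br}$ for all closed subvarieties $X \subset A$.
\end{enumerate}
\end{Theorem}

By a \defi{coset} of an abelian subvariety $B \subset A$ we mean the fiber of $A \to A/B$ over a $k$-rational point. It is a torsor under $B$ and may have no rational points.

\begin{Theorem}\label{thm:3}
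Every closed subvariety $X \subset A$ contains cosets $C_1,\dots,C_r$ of abelian subvarieties $B_1,\dots,B_r$ (with $r \ge 0$) such that
\[
 X(\A_k)^{\Br} = \bigcup_{j=1}^r C_j(\A_k)^{\Br}\,,
\]
and such that $X(k)$ is dense in this set exactly when all of the groups $\Sha(B_j)_\dv$ vanish.
\end{Theorem}

Earlier, Poonen and Voloch \cite{PV} had treated the case where $X_\kbar$ contains no positive dimensional coset and $A$ has finitely many separable $p$-primary torsion points. Nonisotrivial curves of genus at least $2$ were treated in \cite{CV}.

\subsection{Adelic Mordell-Lang}

As in \cite{Creutz}, the theorems are deduced from a form of the adelic Mordell-Lang conjecture suggested in \cite[Question 3.12]{Stoll}.

\begin{Theorem}\label{thm:AML}
Every closed subvariety $X \subset A$ contains cosets $C_1,\dots,C_r$ (with $r \ge 0$) such that
\[
 X(\A_k) \cap \Sel(A) = \bigcup_{j=1}^r \bigl( C_j(\A_k) \cap \Sel(A) \bigr)
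\]
and no term of the union is empty.
\end{Theorem}

This statement contains the Mordell-Lang theorem for the group $A(k)$, so some input of that kind is unavoidable. The proofs in \cite{Creutz} need refinements of that theorem. Theorem~\ref{thm:1} is obtained there from the continuous version of Mordell-Lang \cite[Theorem 6.4]{Hrushovski}, \cite{Wisson}. The statement for the Selmer group \cite[Theorem 5.6]{Creutz} is obtained from the exceptional schemes and the uniform sparsity theorem of \cite{Rossler}, together with Manin-Mumford.

Our main observation is that the ordinary Mordell-Lang theorem suffices, provided it is applied over a larger field. Suppose that a subvariety has a dense set of separable points divisible by $p^n$, for each $n$. We expand its generic point as a power series and let Frobenius act on the coefficients. The resulting orbit is Zariski dense and lies in a finitely generated group (Lemma~\ref{lem:orbit}). The use of the characteristic polynomial of Frobenius on highly $p$-divisible points comes from R\"ossler \cite[Section 4]{Rossler}, who applies it at closed points of the special fiber in order to reach Manin-Mumford. Working at the generic point lets us do without jet schemes.

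\subsection{Outline}

In Section~\ref{sec:Sel} we show that finitely many nonzero elements of $\Sel(A)$ are simultaneously nonzero at some prime. One argument with torsors handles all prime numbers $\ell$, including $\ell = p$, and torsion elements need no special attention. This removes the reduction to $p$-split abelian varieties in \cite[Section 3]{Creutz}, which rests on R\"ossler's appendix to \cite{CV}. Section~\ref{sec:cosets} draws the consequences for cosets.

Theorem~\ref{thm:AML} is proved in Section~\ref{sec:AML}. The cosets $C_j$ are the irreducible components of a single Zariski closure, so no noetherian induction is needed, and their descent to $k$ takes a few lines. At that point everything needed for Theorem~\ref{thm:1} is in place. Apart from Mordell-Lang, the arithmetic inputs are the theorems of Mordell-Weil and Chebotarev, the finiteness of the $n$-Selmer groups, and Weil's bound for Frobenius eigenvalues.

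Section~\ref{sec:Br} is used only for Theorems~\ref{thm:2} and~\ref{thm:3}. It computes the Brauer set of a coset, without the results of Skorobogatov and Yang on flat cohomology used in \cite[Section 6]{Creutz}. The theorems are assembled in Section~\ref{sec:proofs}. No result of \cite{Creutz} is assumed, and we indicate where an argument is adapted from that paper.

\section{Notation}\label{sec:notation}

We write $K$ for the separable closure of $k$ in an algebraic closure $\kbar$, and put $G = \Gal(K/k)$. The completion of $k$ at a prime $v$ is $k_v$, and $k_v^\sep$ is a separable closure of it. Varieties are separated schemes of finite type over a field. For $X$ proper over $k$ the set $X(\A_k)$ is $\prod_v X(k_v)$, and a bar over a subset denotes its closure in the product topology.

Let $t \in k \setminus k^p$. An extension of $k$, or of $K$, is separable if and only if $t$ is not a $p$-th power in it. Taking for $t$ a uniformizer at $v$ shows that $k_v^\sep$ is separable over $k$, and over $K$ for any $k$-embedding of $K$. An integral $K$-variety has a Zariski dense set of $K$-points if and only if its function field is separable over $K$. It is then geometrically integral.

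Suppose an abelian variety $A/k$ has good reduction $A_v$ at a prime $v$ with residue field $\F_q$. We write $\chi_v$ for the characteristic polynomial of the Frobenius endomorphism of $A_v$. It is monic with integer coefficients, and its complex roots have absolute value $\sqrt q$. For any field $F \supset \F_q$, the $q$-th power map $\sigma$ of $F$ acts on $A_v(F)$ as the Frobenius endomorphism does. Hence
\begin{equation}\label{eq:Weil}
 \chi_v(\sigma) = 0 \quad \text{on } A_v(F)\,.
\end{equation}

\section{Selmer groups}\label{sec:Sel}

In this section and the next, $A$ is any abelian variety over $k$.

Let $\Sel^n(A)$ be the group of classes in $\HH^1_{\mathrm{fppf}}(k,A[n])$ whose restriction to each $k_v$ is the Kummer class of a point of $A(k_v)$. It is finite (see \cite{Milne} for the $p$-part). The limit $\Sel(A) = \varprojlim_n \Sel^n(A)$ sits in the exact sequence
\begin{equation}\label{eq:descent}
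 0 \to A(k) \otimes \Zhat \to \Sel(A) \to T\Sha(A) \to 0\,.
\end{equation}
Here $T\Sha(A) = \Hom(\Q/\Z,\Sha(A))$ is torsion free, and it vanishes if and only if $\Sha(A)_\dv$ does. Since $A(k_v)$ is profinite, it equals $\varprojlim_n A(k_v)/nA(k_v)$. So an element $P \in \Sel(A)$ has a component $P_v \in A(k_v)$ for every $v$. These constructions commute with homomorphisms of abelian varieties and with finite separable extensions of $k$.

This section is devoted to the following result (compare \cite[Proposition 3.1]{Creutz}).

\begin{Proposition}\label{prop:nonzero}
Given nonzero $P_1,\dots,P_r \in \Sel(A)$, there are infinitely many primes $v$ at which none of $P_{1,v},\dots,P_{r,v}$ vanishes.
\end{Proposition}

The case $r = 1$ allows us, in later sections, to regard $\Sel(A)$ as a subgroup of $A(\A_k)$. The compact group $A(k) \otimes \Zhat$ maps continuously to $A(\A_k)$ and contains $A(k)$ as a dense subgroup, so it is then identified with $\overline{A(k)}$.

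\subsection{Affine Galois actions}

The first lemma is a direct form of Serre's eigenvalue argument in \cite{Serre}.

\begin{Lemma}\label{lem:Lie}
Let $G$ act continuously on a finite dimensional $\Q_\ell$-vector space $V$ by affine maps $g \cdot z = \rho(g)z + c(g)$. Suppose that $\phi \in G$ fixes the origin, and that no eigenvalue of $\rho(\phi)$ has the form $\lambda/\mu$ with $\lambda,\mu$ eigenvalues of $\rho(\phi)$. If $\ker\rho$ acts trivially on $V$, then $G$ fixes the origin.
\end{Lemma}

\begin{proof}
The map $c$ factors through the compact $\ell$-adic Lie group $H = \rho(G)$. The map $h \mapsto (c(h),h)$ is a continuous homomorphism $H \to V \rtimes \GL(V)$, so it is analytic (see \cite[Part II, Chapter V]{SerreLie} for the Lie theory used here). Since $c(\phi) = 0$, we have $c(\phi g \phi^{-1}) = \rho(\phi)c(g)$. Thus the differential $dc : \operatorname{Lie}(H) \to V$ intertwines conjugation by $\rho(\phi)$ on $\operatorname{Lie}(H) \subset \End(V)$ with the action of $\rho(\phi)$ on $V$. These two operators have no common eigenvalue, so $dc = 0$.

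The homomorphisms $h \mapsto (c(h),h)$ and $h \mapsto (0,h)$ therefore agree on an open subgroup, and the $G$-orbit of the origin is finite. The barycenter of this orbit is fixed by $G$. It must be the origin, which is the only fixed point of $\phi$ because $1$ is not an eigenvalue of $\rho(\phi)$.
\end{proof}

For any prime number $\ell$, possibly equal to $p$, let $T_\ell = \varprojlim_i A(K)[\ell^i]$. This is a free $\Z_\ell$-module of finite rank. Let $N_\ell$ be the kernel of the action of $G$ on it.

\begin{Lemma}\label{lem:torsor}
Suppose $P \in \Sel(A)$ is nonzero and $P_v = 0$ for infinitely many $v$. Then for some $\ell$ there is a torsor $E$ under $T_\ell$, with a compatible continuous action of $G$, such that
\begin{enumerate}
 \item if $P_v = 0$, then every decomposition group at $v$ has a fixed point in $E$, and
 \item $N_\ell$ acts nontrivially on $E$.
\end{enumerate}
\end{Lemma}

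\begin{proof}
Choose $\ell$ such that $P$ has nonzero image in $\varprojlim_i \Sel^{\ell^i}(A)$. Represent this image by an inverse system of torsors $Z_i$ under $A[\ell^i]$, and put $E = \varprojlim_i Z_i(K)$. Some $Z_i(k)$ is empty, so $G$ has no fixed point in $E$.

Suppose $P_v = 0$ and let $D$ be a decomposition group at $v$. Each finite $k$-scheme $Z_i$ has a $k_v$-point. As $k_v/k$ is separable, this point is defined over a separable algebraic extension of $k$ inside $k_v$. So the finite sets $Z_i(K)^D$ are nonempty, and hence so is their limit $E^D$. This proves (1). It also shows that $E$ is nonempty, so $E$ is a torsor under $T_\ell$.

For all but finitely many $v$, the variety $A$ has good reduction and the reduction map is injective on the finite group $A(K)[\ell]$, hence on $A(K)[\ell^\infty]$. Choose such a $v$ with $P_v = 0$, and let $\phi$ be a Frobenius element in a decomposition group at $v$. By~\eqref{eq:Weil}, $\chi_v(\phi)$ kills $T_\ell$. The roots of $\chi_v$ have absolute value $\sqrt q$, while their ratios have absolute value $1$. Taking as origin a point of $E$ fixed by $\phi$, we obtain an affine action of $G$ on $T_\ell \otimes \Q_\ell$ to which Lemma~\ref{lem:Lie} applies. Since $G$ does not fix the origin, (2) follows.
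\end{proof}

\subsection{The proof of Proposition~\ref{prop:nonzero}}

As in \cite{Serre,Stoll,Creutz}, we conclude with Chebotarev's theorem.

\begin{proof}
We may discard those $P_j$ which vanish at only finitely many primes. For the others, let $\ell_j$ and $E_j$ be given by Lemma~\ref{lem:torsor}. The group $N_{\ell_j}$ acts on $E_j$ by translations, through a nonzero continuous homomorphism $c_j : N_{\ell_j} \to T_{\ell_j}$.

Put $N = \bigcap_j N_{\ell_j}$. The quotient $N_{\ell_j}/N$ embeds in a finite product of groups $\GL(T_\ell)$ with $\ell \ne \ell_j$, so it has an open subgroup of order prime to $\ell_j$. It therefore has no nonzero continuous homomorphism to $T_{\ell_j}$, and so $c_j|_N \ne 0$. Since $T_{\ell_j}$ is torsion free, the kernel of $c_j|_N$ has infinite index, and hence Haar measure zero, in $N$. Thus there is $g \in N$ with $c_j(g) \ne 0$ for all $j$.

For large $i$, the element $g$ acts on each of the finite $G$-sets $E_j/\ell_j^i T_{\ell_j}$ by a nonzero translation. By Chebotarev's theorem, infinitely many primes $v$ have a decomposition group containing an element that acts on all these sets as $g$ does. Such a group has no fixed point in any $E_j$, so $P_{j,v} \ne 0$ for all $j$.
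\end{proof}

\section{Adelic intersections for cosets}\label{sec:cosets}

The first lemma and its proof are those of \cite[Lemma 4.1]{Creutz}.

\begin{Lemma}\label{lem:union}
Let $C_1,\dots,C_r \subset A$ be cosets and let $x \in \Sel(A)$. If each $x_v$ lies on one of the $C_j$, then $x \in C_j(\A_k)$ for some $j$.
\end{Lemma}

\begin{proof}
Write $C_j = \pi_j^{-1}(c_j)$ for a quotient $\pi_j : A \to Q_j$ and $c_j \in Q_j(k)$. At every prime, one of the elements $\pi_j(x) - c_j \in \Sel(Q_j) \subset \Sel(Q_1 \times \dots \times Q_r)$ vanishes. By Proposition~\ref{prop:nonzero}, one of them is zero.
\end{proof}

\begin{Lemma}\label{lem:coset}
Let $C \subset A$ be a coset of the abelian subvariety $B$.
\begin{enumerate}
 \item We have $C(\A_k) \cap \overline{A(k)} = \overline{C(k)}$.
 \item If $C(\A_k) \cap \Sel(A)$ is nonempty, then it equals $\overline{C(k)}$ if and only if $\Sha(B)_\dv = 0$.
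\end{enumerate}
\end{Lemma}

\begin{proof}
Write $C = \pi^{-1}(c)$, where $\pi : A \to Q = A/B$ and $c \in Q(k)$. Clearly $\overline{C(k)}$ lies in both intersections.

(1) Let $M = Q(k)/\pi(A(k))$. The sequence $0 \to B(k) \to A(k) \to Q(k) \to M \to 0$ stays exact after tensoring with $\Zhat$, and the finitely generated group $M$ injects into $M \otimes \Zhat$. Suppose $x \in A(k) \otimes \Zhat$ satisfies $\pi(x) = c$. Then $c$ maps to $0$ in $M$, so there is a point $a \in C(k)$. By exactness $x - a \in B(k) \otimes \Zhat$. Hence $x \in a + \overline{B(k)} = \overline{C(k)}$.

(2) Suppose $T\Sha(B) = 0$ and let $x \in C(\A_k) \cap \Sel(A)$. Poincar\'e reducibility gives $\beta : A \to B$ such that $(\beta,\pi) : A \to B \times Q$ is an isogeny. Since $\pi(x) \in Q(k)$, this isogeny kills the image of $x$ in $T\Sha(A)$. That image is thus torsion, hence zero. By~\eqref{eq:descent} and (1) we get $x \in \overline{C(k)}$.

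Conversely, if $C(\A_k) \cap \Sel(A) = \overline{C(k)}$ is nonempty, choose $a \in C(k)$. Then $a + \Sel(B) \subset \overline{C(k)} = a + \overline{B(k)}$, and \eqref{eq:descent} gives $T\Sha(B) = 0$.
\end{proof}

\section{Adelic Mordell-Lang}\label{sec:AML}

We use the Mordell-Lang theorem in the following form. It is a special case of \cite[Theorem 1.1]{Hrushovski}; see also \cite[Section 1]{Rossler} for this formulation, and \cite{Ziegler} for an algebro-geometric proof.

\begin{Theorem}[Hrushovski]\label{thm:ML}
Let $B$ be an abelian variety over an algebraically closed field $\Omega$ of characteristic $p$, with no nonzero homomorphism to an abelian variety defined over $\overline{\F}_p$. If an integral closed subvariety $W \subset B$ meets a finitely generated subgroup of $B(\Omega)$ in a Zariski dense subset of $W$, then $W$ is a translate of an abelian subvariety.
\end{Theorem}

An extension of algebraically closed fields creates no new abelian subvarieties and no new homomorphisms of abelian varieties. So if $A_\kbar$ has no nonzero isotrivial quotient, the theorem applies to all powers of $A_\Omega$, for every algebraically closed $\Omega \supset k$.

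\subsection{Frobenius orbits}

The next lemma holds for every abelian variety $A/k$.

\begin{Lemma}\label{lem:orbit}
Let $W \subset A_K$ be an integral closed subvariety such that $W(K) \cap p^nA(K)$ is Zariski dense in $W$ for every $n$. Then there are an algebraically closed field $\Omega \supset K$ and a finitely generated subgroup of $A(\Omega)$ which meets $W_\Omega$ in a Zariski dense subset.
\end{Lemma}

\begin{proof}
\emph{Step 1: a divisible generic point.}
Let $\calY_n$ be the set of integral closed subvarieties $Y \subset A_K$ such that $Y(K)$ is dense in $Y$ and $p^nY = W$. This set is finite, since its members are irreducible components of $[p^n]^{-1}(W)$. It is nonempty, since by hypothesis some component of the Zariski closure of $\{y \in A(K) : p^ny \in W\}$ maps onto $W$. Multiplication by $p$ maps $\calY_{n+1}$ to $\calY_n$, so we can choose $Y_n \in \calY_n$ with $pY_{n+1} = Y_n$ for all $n \ge 0$. The union $L$ of the function fields $K(Y_n)$ is separable over $K$. The generic point of $W = Y_0$ gives a point $x \in W(L)$ which lies in $p^nA(L)$ for every $n$.

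\emph{Step 2: Taylor expansion.}
Replacing $k$ by a finite extension inside $K$, we may assume that $W$ is defined over $k$, and that $A$ has good reduction at a prime $v$ whose residue field is the constant field $\F_q$ of $k$. Let $\calO \subset k$ be the local ring of $v$ and $t$ a uniformizer. Let $\calA \subset \mathbb{P}^N_\calO$ be the abelian scheme extending $A$, and let $\calW$ be the closure of $W$ in $\calA$. The special fiber of $\calW$ has dimension $d = \dim W$. Let $\xi$ be the generic point of a $d$-dimensional component of it.

Choose a valuation ring $R$ of $L$ dominating the local ring $\calO_{\calW,\xi} \subset k(W) \subset L$. Let $F$ be an algebraic closure of the residue field of $R$. Then $A(L) = \calA(R)$ and $x \in \calW(R)$, and the reduction $\bar x \in A_v(F)$ of $x$ lies over $\xi$.

For $m$ a power of $q$, let $R^m$ be the ring of $m$-th powers of elements of $R$, and put $R_m = R^m[t] \subset R$. This ring contains $\calO$, because $\calO = \bigoplus_{i<m} \calO^m t^i$. Since $L/k$ is separable, $t \notin L^p$, so the minimal polynomial of $t$ over $L^m$ is $T^m - t^m$. Hence $R_m \simeq R^m[T]/(T^m - t^m)$, and there is a well defined homomorphism
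\[
 \theta_m : R_m \to F[t]/(t^m)\,, \qquad \sum_i b_i^m t^i \mapsto \sum_i \bar b_i^{\,m} t^i \qquad (b_i \in R)\,.
\]
It is a homomorphism of $\calO$-algebras, for the usual embedding $\calO \subset \F_q[[t]] \subset F[[t]]$. Moreover $R_{qm} \subset R_m$, and $\theta_{qm} \equiv \theta_m \pmod{t^m}$ on $R_{qm}$.

\emph{Step 3: a linear recurrence.}
Let $\sigma$ be the $\calO$-algebra automorphism of $F[[t]]$ which raises each coefficient to the $q$-th power. Multiplication by $m$ factors into the relative Frobenius and the Verschiebung,
\[
 \calA \xrightarrow{\ \Fr\ } \calA^{(m)} \xrightarrow{\ \Ver\ } \calA\,,
\]
where $\calA^{(m)}$ is the base change of $\calA$ by the $m$-th power map of $\calO$. Modulo $t^m$, that map is the composite $\calO \to \F_q \subset \calO/(t^m)$. So over $\calO/(t^m)$ the group scheme $\calA^{(m)}$ is the constant one obtained from $A_v$.

By Step 1 we can write $x = my$ with $y \in \calA(R)$. Choose homogeneous coordinates for $y$ in $R$, one of them equal to $1$. The coordinates of $\Fr(y)$ are their $m$-th powers. So $\Fr(y) \in \calA^{(m)}(R_m)$, and $\theta_m(\Fr(y))$ lies in the subgroup $A_v(F) \subset A_v(F[t]/(t^m))$ of constant points. By~\eqref{eq:Weil} it is killed by $\chi_v(\sigma)$. As $\Ver$ is a homomorphism defined over $\calO$, it follows that $x = \Ver(\Fr(y))$ lies in $\calA(R_m)$ and that $\chi_v(\sigma)$ kills $\theta_m(x)$.

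The equations of $\calW$ vanish at $x$ in $R$, hence in the subring $R_m$. The points $\theta_m(x) \in \calW(F[t]/(t^m))$ are compatible as $m$ varies, so they define a point
\[
 z \in \calW(F[[t]]) \qquad\text{with}\qquad \chi_v(\sigma)z = 0 \quad\text{and}\quad z \equiv \bar x \pmod t\,.
\]
Since $\chi_v$ is monic, the points $\sigma^i z \in \calW(F[[t]])$, $i \ge 0$, all lie in the group generated by those with $i < \deg\chi_v$.

\emph{Step 4: density.}
Let $\mathcal Z \subset \calW_{F[[t]]}$ be the reduced Zariski closure of the points $\sigma^i z \in W(F((t)))$, $i \ge 0$. It is flat and projective over $F[[t]]$, so its two fibers have the same dimension. Its special fiber contains the set $S = \{\sigma^i \bar x : i \ge 0\}$.

Let $I \subset F[X_0,\dots,X_N]$ be the homogeneous ideal of $S$. From $\sigma S \subset S$ we get $\sigma I \supset I$, and comparing dimensions in each degree gives $\sigma I = I$. The reduced echelon basis of each graded piece of $I$ is then fixed by $\sigma$, so the closure of $S$ is defined over $\F_q$. It contains $\bar x$, which lies over $\xi$, so it has dimension at least $d$.

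Hence the generic fiber of $\mathcal Z$ has dimension at least $d$. Since $W$ is geometrically integral of dimension $d$, the points $\sigma^i z$ are dense in $W_{F((t))}$. We take for $\Omega$ an algebraic closure of $F((t))$, with any $k$-embedding of $K$.
\end{proof}

\subsection{Translates of $p^nA(K)$}

The next statement is essentially known from Hrushovski's model theoretic analysis; compare \cite[Lemma 6.2]{Hrushovski}. We deduce it from Theorem~\ref{thm:ML}. The translations are removed by a difference map of the kind used by Faltings and by Zhang \cite{Zhang}.

\begin{Proposition}\label{prop:translate}
Assume $A_\kbar$ has no nonzero isotrivial quotient. Let $W \subset A_K$ be an integral closed subvariety. Suppose that for each $n$ some translate $a_n + p^nA(K)$, with $a_n \in A(K)$, meets $W$ in a Zariski dense subset. Then $W$ is the translate of an abelian subvariety of $A_K$ by a point of $A(K)$.
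\end{Proposition}

\begin{proof}
For $s \ge 1$ let $D_s \subset A_K^s$ be the image of the geometrically integral variety $W^{s+1}$ under
\[
 (w_0,\dots,w_s) \mapsto (w_1 - w_0,\dots,w_s - w_0)\,.
\]
The $a_n$ cancel, so $p^nA^s(K)$ meets $D_s$ in a dense subset for every $n$. Also $0 \in D_s$. By Lemma~\ref{lem:orbit} and Theorem~\ref{thm:ML}, $D_s$ is an abelian subvariety.

Put $B = D_1$. Setting all but one of $w_1,\dots,w_s$ equal to $w_0$ shows that $D_s$ contains each factor of $B^s$, hence all of $B^s$. So $s \dim B \le (s+1)\dim W$ for every $s$, which forces $\dim B \le \dim W$. For any $w \in W(K)$ the inclusion $W - w \subset B$ is therefore an equality.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:AML}}

\begin{proof}
Let $x \in X(\A_k) \cap \Sel(A)$. A prime $v$ and a $k$-embedding $\iota : K \to k_v^\sep$ turn $x_v$ into a morphism $\Spec k_v^\sep \to X_K$. Let $x_{v,\iota}$ be its image, a point of the scheme $X_K$ which need not be closed. The set $\Sigma_x$ of all the $x_{v,\iota}$ is stable under $G$. Put $\Sigma = \bigcup_x \Sigma_x$, and let $W_1,\dots,W_r$ be the irreducible components of the Zariski closure of $\Sigma$, with their reduced structure. We will show that these descend to the required cosets.

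Let $W$ be one of the components, so that $\Sigma \cap W$ is dense in $W$. Fix $n$. Since $A$ is smooth we have $\HH^1(K,A) = 0$, so $\HH^1_{\mathrm{fppf}}(K,A[p^n]) = A(K)/p^nA(K)$. Let $S \subset A(K)$ be a finite set of representatives for the image of $\Sel^{p^n}(A)$ in this group.

Suppose $x_{v,\iota} \in W$. Comparing Kummer classes over $k_v^\sep$ gives $x_v = \iota(a) + p^ny$ for some $a \in S$ and $y \in A(k_v^\sep)$. Let $Y \subset A_K$ be the reduced closure of the image of $y$. Its function field is contained in $k_v^\sep$, so it is separable over $K$, and $Y(K)$ is dense in $Y$. The closure of $x_{v,\iota}$ is $a + p^nY$, which thus lies in $W$. Therefore $x_{v,\iota}$ lies in the closure of $W(K) \cap (a + p^nA(K))$.

As $a$ runs through $S$, these finitely many closures cover $\Sigma \cap W$. So one of them equals $W$. Since $n$ was arbitrary, Proposition~\ref{prop:translate} shows that $W_j = a_j + B_j$ for some $a_j \in A(K)$ and abelian subvarieties $B_j \subset A_K$.

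Choose a finite extension $k' \subset K$ of $k$ over which all $a_j$ and $B_j$ are defined. Each pair $(v,\iota)$ determines a prime of $k'$, and every prime of $k'$ arises in this way. So Lemma~\ref{lem:union}, applied to the image of $x$ in $\Sel(A_{k'})$, shows that each $\Sigma_x$ is contained in a single $W_j$.

Let $W_j' \subset W_j$ be the closure of the union of those $\Sigma_x$ which are contained in $W_j$. It is stable under $G$. We have $\bigcup W'_j = \bigcup W_j$, and the $W_j$ are the irreducible components of this set, so $W'_j = W_j$. Thus $W_j$ and $B_j = W_j - W_j$ are stable under $G$ and descend to $k$. The image of $a_j$ in $A/B_j$ is fixed by $G$, so $W_j$ descends to a coset $C_j \subset X$. Every $\Sigma_x$ lies in some $W_j$, and every $W_j = W_j'$ contains some $\Sigma_x$. These are the two assertions of the theorem.
\end{proof}

\section{The Brauer set}\label{sec:Br}

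For $X$ proper over $k$, let $\Br(X) = \HH^2_{\textup{\'et}}(X,\G_m)$. The Brauer set $X(\A_k)^{\Br}$ consists of the adelic points $(x_v)$ with $\sum_v \operatorname{inv}_v \alpha(x_v) = 0$ for all $\alpha \in \Br(X)$. It contains $\overline{X(k)}$ and is functorial in $X$. We quote two facts, valid for every abelian variety $A/k$. The first is a consequence of the Cassels dual exact sequence \cite[Section 4, Theorem E]{PV}:
\begin{equation}\label{eq:PV}
 A(\A_k)^{\Br} \subset \Sel(A)\,.
\end{equation}
The second was stated by Grothendieck and is proved in \cite[Corollary 3.4]{DAddezio}, for all proper $K$-schemes with smooth Picard scheme:
\begin{equation}\label{eq:inj}
 \Br(A_K) \to \Br(A_\kbar) \quad\text{is injective.}
\end{equation}

Our aim is the following converse to~\eqref{eq:PV}.

\begin{Proposition}\label{prop:Br}
For every coset $C \subset A$ we have $C(\A_k)^{\Br} = C(\A_k) \cap \Sel(A)$.
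\end{Proposition}

The strategy, taken from \cite{CreutzTr} and \cite[Section 6]{Creutz}, is to lift an adelic point to coverings on which Brauer classes become constant. Passing to the limit over the coverings shortens the argument.

\subsection{Towers of torsors}

In the rest of this section the index $n$ runs through the factorials. A \defi{tower} under an abelian variety $B/k$ is an inverse system of $B$-torsors $C_n$ whose transition maps $f : C_{mn} \to C_n$ satisfy $f(b + y) = mb + f(y)$. After choosing a $K$-point of $C_{mn}$ and its image as origins, such a map becomes multiplication by $m$ on $B_K$.

\begin{Lemma}\label{lem:tower}
For any tower, the map $\Br(k) \to \varinjlim_n \Br(C_n)$ is surjective.
\end{Lemma}

\begin{proof}
The Hochschild-Serre spectral sequence gives compatible exact sequences
\[
 \Br(k) \to \ker\bigl(\Br(C_n) \to \Br(C_{n,K})\bigr) \to \HH^1(G,\Pic(C_{n,K}))\,.
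\]
Galois cohomology commutes with direct limits, and $\HH^1$ vanishes on $\Q$-vector spaces. So it suffices to show that $\varinjlim \Pic(C_{n,K})$ is a $\Q$-vector space and that $\varinjlim \Br(C_{n,K}) = 0$.

Each $\Pic(C_{n,K})$ is canonically an extension of $\NS(B_K)$ by $\Pic^0(B_K)$, since translations act trivially on both groups. Pullback along $C_{mn} \to C_n$ acts on these as $m^2$ and $m$, respectively. So the limit is an extension of $\NS(B_K) \otimes \Q$ by $\Pic^0(B_K) \otimes \Q$.

The group $\varinjlim \Br(C_{n,K})$ is torsion, so we need only show that it has no element of prime order $\ell$. By~\eqref{eq:inj} it is enough to show that $[\ell]^*$ kills $\Br(B_\kbar)[\ell]$. For $\ell \ne p$ this group is a quotient of $\HH^2(B_\kbar,\mu_\ell) \simeq \bigwedge^2 \HH^1(B_\kbar,\Z/\ell)$, on which $[\ell]^* = 0$. For $\ell = p$ write $[p]^* = \Fr^* \circ \Ver^*$. As $\kbar$ is perfect, $\Fr$ differs from the absolute Frobenius of $B_\kbar$ by an isomorphism of schemes. The absolute Frobenius acts trivially on the \'etale site and as the $p$-th power on $\G_m$, hence as multiplication by $p$ on the Brauer group. So $\Fr^*$ kills all $p$-torsion classes.
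\end{proof}

\subsection{The proof of Proposition~\ref{prop:Br}}

Recall that a class in $\HH^1_{\mathrm{fppf}}(k,A[n])$ determines an $n$-covering $A_n \to A$, which is a twist of multiplication by $n$. A point of $A$ over an extension $L/k$ lifts to $A_n(L)$ exactly when its Kummer class is the restriction of the given class. The construction below is adapted from \cite[Lemma 6.6]{Creutz}.

\begin{proof}
One inclusion follows from~\eqref{eq:PV}. For the other, let $x \in C(\A_k) \cap \Sel(A)$. Write $C = \pi^{-1}(c)$, where $\pi : A \to Q = A/B$ and $c \in Q(k)$. The $n$-coverings $A_n \to A$ determined by $x \in \Sel(A)$ form a tower under $A$. The quotients $A_n/B \to Q$ are the $n$-coverings determined by $\pi(x) = c \in \Sel(Q)$. So $c$ has a finite nonempty set of rational lifts to each $A_n/B$, and we can choose a compatible system of such lifts $c_n$. The fibers $C_n \subset A_n$ over the $c_n$ form a tower under $B$ with $C_1 = C$.

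In the same way, each $x_v$ has a compatible system of lifts $y_{n,v} \in A_n(k_v)$. Their images in $A_n/B$ differ from the $c_n$ by an element of $\varprojlim_n Q(k_v)[n]$. This limit is zero, because the profinite group $Q(k_v)$ has no nonzero divisible element. Hence $y_n = (y_{n,v})_v$ is an adelic point of $C_n$ above $x$.

Let $\alpha \in \Br(C)$. By Lemma~\ref{lem:tower}, the pullback of $\alpha$ to some $C_n$ comes from a class $\alpha_0 \in \Br(k)$. Evaluating at $y_n$ gives $\sum_v \operatorname{inv}_v \alpha(x_v) = \sum_v \operatorname{inv}_v \alpha_0 = 0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Let $X \subset A$ be a closed subvariety, and let $C_1,\dots,C_r$ be the cosets given by Theorem~\ref{thm:AML}. Say $C_j$ is a coset of $B_j$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Since $\overline{A(k)} \subset \Sel(A)$, Theorem~\ref{thm:AML} and Lemma~\ref{lem:coset}(1) give
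\[
 X(\A_k) \cap \overline{A(k)} = \bigcup_j \bigl(C_j(\A_k) \cap \overline{A(k)}\bigr) = \bigcup_j \overline{C_j(k)} \subset \overline{X(k)}\,.
\]
The opposite inclusion holds because $X(\A_k)$ is closed in $A(\A_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By \eqref{eq:PV}, Theorem~\ref{thm:AML} and Proposition~\ref{prop:Br},
\begin{equation}\label{eq:chain}
 X(\A_k)^{\Br} \subset X(\A_k) \cap \Sel(A) = \bigcup_j \bigl(C_j(\A_k) \cap \Sel(A)\bigr) = \bigcup_j C_j(\A_k)^{\Br} \subset X(\A_k)^{\Br}\,,
\end{equation}
so all of these sets are equal. If every $\Sha(B_j)_\dv$ vanishes, then Lemma~\ref{lem:coset}(2) shows that they equal $\bigcup_j \overline{C_j(k)}$, so $X(k)$ is dense in them. Conversely, if $X(k)$ is dense, then each $C_j(\A_k) \cap \Sel(A)$ lies in $\overline{A(k)}$, and so equals $\overline{C_j(k)}$ by Lemma~\ref{lem:coset}(1). It is nonempty, so $\Sha(B_j)_\dv = 0$ by Lemma~\ref{lem:coset}(2).
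\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By~\eqref{eq:descent}, condition (1) says that $\Sel(A) = \overline{A(k)}$. By~\eqref{eq:chain} we have $X(\A_k)^{\Br} = X(\A_k) \cap \Sel(A)$ for every $X$. Taking $X = A$ shows that (1) and (2) are equivalent. Theorem~\ref{thm:1} shows that (1) implies (3), and (2) is a special case of (3).
\end{proof}

\begin{Remark}
The conditional result over totally imaginary number fields \cite[Theorem 7.1]{Creutz} follows in the same way. Sections~\ref{sec:Sel}, \ref{sec:cosets} and~\ref{sec:Br} apply over such a field if adelic points are taken over the nonarchimedean primes only, since $A(\mathbb{C})$ is divisible and $\Br(\mathbb{C}) = 0$. The hypothesis made there \cite[Conjecture 5.1]{Creutz} is that $X$ contains a finite union of cosets $Y$ with $X(\A_k) \cap \Sel(A) \subset Y(\A_k)$. By Lemma~\ref{lem:union} this gives the conclusion of Theorem~\ref{thm:AML}, after discarding the cosets that do not meet $\Sel(A)$. The proofs of Theorems~\ref{thm:1} and~\ref{thm:3} then go through unchanged.
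\end{Remark}

\end{document}
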